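# Coverage and Spatial Throughput of Threshold-Based Opportunistic Spectrum Access Without the Poisson Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper considers an overlay cognitive radio network in which a secondary transmitter stays silent whenever some primary beacon or pilot exceeds a threshold. Song, Yin, Liu and Zhang derived its coverage probabilities by treating the active secondary transmitters as a Poisson process independent of the primary network. We remove both assumptions. We express the coverage probabilities as convergent series, and determine the coverage loss in closed form up to constant factors, uniformly in the secondary density and the threshold. For the primary network with receiver assisted sensing, the constants depend only on the path-loss exponent $\alpha$. In particular, coverage decays like $\exp(-c\lambda_0^{2/\alpha})$ in the secondary density $\lambda_0$, whereas the Poisson approximation decays exponentially. As the spatial opportunity $Q$ tends to zero, we obtain asymptotically exact formulas that are uniform in $\lambda_0$. They show that the maximal secondary spatial throughput is asymptotic to an explicit multiple of $Q^{\kappa}/\sqrt{\log(1/Q)}$, with an explicit exponent $\kappa=\kappa(\alpha)$.

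## I. Introduction

In opportunistic spectrum access (OSA), secondary users reuse a licensed band wherever sensing indicates that the primary users will not be disturbed. The secondary transmitters (STs) that pass the test avoid the primary nodes and gather in the gaps between them. They are therefore dependent on each other and on the primary network, and this is the main obstacle to computing coverage probabilities.

Several works have addressed this dependence. In [2], Lee and Haenggi studied exclusion discs around the primary users, which lead to the Poisson hole process, and gave bounds and approximations for the outage probability. In [3], Nguyen and Baccelli analyzed cognitive networks with carrier sensing. In [4], Yazdanshenasan *et al.* improved the bounds for the Poisson hole process by keeping the nearest holes or by ignoring overlaps, and assessed their tightness numerically. In [5], Flint *et al.* obtained exact computable coverage expressions for guard zones around a hard-core process. In [6], Tripathi and Gupta treated threshold-based access with blockages and a single primary link, in which case the active STs remain Poisson.

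We study the two protocols of Song *et al.* [1].

1) **Primary Receiver Assisted (PRA) Protocol:** an ST transmits if no beacon from an active primary receiver (PR) reaches it with power above a threshold $N$.

2) **Primary Transmitter Assisted (PTA) Protocol:** the same test is applied to the pilots of the active primary transmitters (PTs).

The central result of [1], its Theorem 4.1, is a formula for the primary coverage probability under PRA. Theorems 4.2, 5.1 and 5.2 of [1] bound the other three coverage probabilities. All four rest on Assumptions 1 and 2 of [1], which replace the active STs by a Poisson point process (PPP) independent of the PTs. We use neither assumption. Our contributions are the following.

- We give exact series for all four coverage probabilities (Theorems 4.1 and 5.1).
- We find closed-form upper and lower bounds of the same order for the logarithmic coverage loss, for every secondary density and threshold (Theorems 4.2 and 5.2). It follows that the formula of [1] is too high below one critical density and too low above it.
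- We find asymptotically exact formulas for the four coverage probabilities and the secondary throughput as $N\to0$ (Theorems 4.3, 5.3 and 5.4). In this limit the worst-case error of the formula of [1] is as large as it can be.

Apart from [1], the closest works are [2], [4] and [5], which concern hard exclusion zones. To our knowledge, neither uniform bounds of matching order nor the limits above were known for networks of this kind. The series is a standard moment expansion, and the main work lies in the other two items. There we use exponential tilting as in Bahadur and Ranga Rao [7], and the description of rare high peaks due to Pickands [8] and Aldous [9]. Related changes of measure for Gaussian fields appear in Dieker and Yakir [10] and Liu [11].

Section II gives the model, and Section III the moments of the access probability. Sections IV and V treat the primary and secondary networks. Section VI evaluates the exponents, and Section VII concludes. Table I lists the main symbols.

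**Table I. Symbol Notation**

| Symbol | Meaning |
|---|---|
| $\mu_p,\ \lambda_0$ | Density of active PTs, of deployed STs |
| $P_p,P_s$; $d_p,d_s$; $\theta_p,\theta_s$ | Powers; link lengths; SIR targets |
| $\delta=2/\alpha$ | Normalized inverse path-loss exponent |
| $R=(P_p/N)^{1/\alpha}$ | Sensing range |
| $Q=e^{-m}$ | Spatial opportunity |
| $s_p=\theta_pd_p^\alpha P_s/P_p,\ \ s_s=\theta_sd_s^\alpha$ | Sensitivity of each link to the STs |
| $\tau_p^0,\ \tau_s^0$ | Coverage probability without interfering STs |

## II. Model and Metric

### A. System Model

The model is that of [1]. The active PTs and the deployed STs form independent homogeneous PPPs on $\mathbb R^2$, with densities $\mu_p$ and $\lambda_0$. Each receiver lies in an independent uniform direction from its transmitter, at distance $d_p$ or $d_s$.

The gain between two nodes at distance $d$ is $d^{-\alpha}$, $\alpha>2$, times a unit-mean exponential variable. Gains are reciprocal, the same for sensing and data, and independent for distinct pairs. Beacons and pilots have power $P_p$, and noise is ignored.

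Let $\eta$ be the PPP of sensed nodes, that is, the PRs under PRA and the PTs under PTA. Put
$$k(x)=1-e^{-|x|^\alpha/R^\alpha},\qquad V(y)=\prod_{x\in\eta}k(x-y),\qquad V_0=V(0).$$
Given $\eta$, an ST at $y$ is active with probability $V(y)$. Such product shot-noise fields also occur in spatial statistics [12].

Let $\ell_s(x)=s/(s+|x|^\alpha)$, and let $\bar\ell_s(x)$ be the average of $\ell_s$ over the circle of radius $d_p$ about $x$. We write $A\asymp B$ if $cB\le A\le CB$, where $c,C$ denote positive constants. The standard normal distribution function is $\Phi$.

### B. Performance Metric

**Spatial Opportunity:** $Q=\mathbb EV_0$.

**Coverage Probability:** $\tau_p$ and $\tau_s$ are the probabilities that a typical active primary or secondary link meets its signal-to-interference ratio (SIR) target.

**Spatial Throughput:** $C_p=\mu_p\tau_p$ and $C_s=\lambda_0Q\tau_s$.

## III. Spatial Opportunity

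Coverage turns out to depend on the fractional moments of $V_0$ as well as on its mean.

**Lemma 3.1.** Let $m=\pi\Gamma(1+\delta)\mu_pR^2$. Then $Q=e^{-m}$, and for $t\ge0$,
$$M(t):=\mathbb EV_0^t=Q^{g(t)},\qquad g(t)=\frac1{\Gamma(\delta)}\int_0^\infty\big(1-(1-e^{-u})^t\big)u^{\delta-1}du.$$
The function $g$ is increasing and strictly concave, with $g(0)=0$ and $g(1)=1$.

*Proof:* The generating functional of $\eta$ gives $\log M(t)=-\mu_p\int(1-k^t)$. Substitute $u=|x|^\alpha/R^\alpha$. The case $t=1$ is [1, Theorem 3.1]. ∎

For $(t_1,t_2)=(\delta,1)$ or $(1,2)$, and $\nu>0$, define
$$H_{t_1,t_2}(\nu)=\frac{\nu^tQ^{g(t)}}{1+(t-t_1)(t_2-t)\sqrt m},$$
where $t$ minimizes the numerator over $[t_1,t_2]$.

**Lemma 3.2.** With constants depending only on $\alpha$,
$$H_{t_1,t_2}(\nu)\asymp\mathbb E\min\{(\nu V_0)^{t_1},(\nu V_0)^{t_2}\}.$$

*Proof:* See Appendix A. ∎

Our closed-form estimates use
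$$\Xi(\Lambda,r)=\rho r^2H_{\delta,1}\Big(\frac{\Lambda}{\rho r^\alpha}\Big),\qquad \rho=\mu_p+\frac{\log(1+1/m)}{R^2}.$$
Our limit formulas use
$$I(t)=\int_0^\infty ue^{-2u}(1-e^{-u})^{t-2}du,\qquad K_0=\pi\delta\,\Gamma(1-\delta)\big(\mu_pI(\delta)\big)^{1-\delta},\qquad K=K_0Q^{g(\delta)},$$
and the random paraboloid
$$\xi_t(y)=G\cdot y-\tfrac12t\sigma_t^2|y|^2,\qquad \sigma_t^2=\pi\alpha\mu_pI(t),$$
where $G\in\mathbb R^2$ has independent $\mathcal N(0,\sigma_t^2)$ coordinates.

## IV. Coverage Probability in Primary Network

### A. Exact Coverage Probability

Place the typical PR at the origin and its PT at $y_0$. By Slivnyak's theorem, the other sensed nodes have the law of $\eta$. Define
$$\begin{aligned}
\text{PRA:}\quad&v=\bar\ell_{\theta_pd_p^\alpha},&&w(y)=\int_0^{|y|^\alpha/R^\alpha}\big(1-e^{-s_pu|y|^{-\alpha}}\big)e^{-u}du,\\
\text{PTA:}\quad&v=\ell_{\theta_pd_p^\alpha},&&w(y)=k(y-y_0)\,\ell_{s_p}(y).
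\end{aligned}$$
In both cases put $j=1-v$ and $W=\int w$, and note that
$$\tau_p^0=e^{-\mu_p\int v}=\exp\Big(-\frac{\pi^2\delta}{\sin\pi\delta}\,\mu_p\theta_p^\delta d_p^2\Big).$$
Let $a_0=1$ and
$$a_n=\int_{\mathbb R^{2n}}\exp\Big\{-\mu_p\int j(x)\Big(1-\prod_{i=1}^nk(x-y_i)\Big)dx\Big\}\prod_{i=1}^nw(y_i)\,dy_i.\tag{1}$$

**Theorem 4.1.** Under either protocol and for all parameters,
$$\tau_p=\tau_p^0\sum_{n\ge0}\frac{(-\lambda_0)^na_n}{n!}.$$
The partial sums are alternately upper and lower bounds. The error after $n$ terms is at most $(\lambda_0W)^n/n!$.

*Proof:* The desired signal is exponential, so $\tau_p$ is a Laplace transform of the interference. Condition on $\eta$. The primary link with sensed node $x$ contributes the factor $1-v(x)$. The STs make independent access decisions, so they contribute $\exp(-\lambda_0\int wV)$. Here $w$ includes the test against the typical link, which under PRA uses the same gain as the interference. Thus
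$$\tau_p=\mathbb E[\Pi e^{-Z}],\qquad \Pi=\prod_{x\in\eta}(1-v(x)),\qquad Z=\lambda_0\int wV.\tag{2}$$
Weighting by $\Pi/\tau_p^0$ turns $\eta$ into a PPP of density $\mu_pj$. Under that law, $\int wV$ lies in $[0,W]$ and has moments $a_n$. Taylor's formula for $e^{-Z}$ completes the proof. ∎

### B. Closed Form for All Parameters

The series is useful when $\lambda_0W$ is moderate. The next theorem has no such restriction.

**Theorem 4.2.** Let $\Xi_p=\Xi\big(\lambda_0s_p,\max\{R,s_p^{1/\alpha}\}\big)$. Under PRA, for all parameters,
$$\log\frac1{\tau_p}\asymp\log\frac1{\tau_p^0}+\Xi_p,\qquad\text{and}\qquad\log\frac{\tau_p^0}{\tau_p}\asymp\Xi_p\quad\text{if }\tau_p^0\ge\tfrac12.$$
The constants depend only on $\alpha$. The same holds under PTA, with constants that also depend on an upper bound for $P_p/(\theta_pP_s)$.

*Proof:* See Appendix D. ∎

*Remark 4.1.* For small $\lambda_0$ the minimizer is $t=1$, and $\Xi_p$ is proportional to the active density $\lambda_0Q$, as in [1]. For large $\lambda_0$ it is $t=\delta$, and
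$$\Xi_p=\rho^{1-\delta}(\lambda_0s_p)^\delta Q^{g(\delta)}.$$
The upper bound of [1, Theorem 4.2] decays exponentially in $\lambda_0$, so it fails without Assumption 1.

### C. Coverage Probability for Small Thresholds

**Theorem 4.3.** Let $N\to0$, with all parameters other than $N$ and $\lambda_0$ fixed. Under either protocol,
$$\sup_{\lambda_0>0}\Big|\tau_p-\tau_p^0\exp\big(-K(\lambda_0s_p)^\delta\big)\Big|\to0.$$

*Proof:* See Appendix D. ∎

In our notation, the formula of [1, Theorem 4.1] is $\hat\tau_p=\tau_p^0e^{-\lambda_0QW}$.

**Corollary 4.1.** Under PRA:

1. $|\tau_p-\hat\tau_p|\le(1-Q)\tau_p^0$ for all parameters.
2. There is $\lambda_c\in(0,\infty)$ such that $\tau_p<\hat\tau_p$ for $0<\lambda_0<\lambda_c$, and $\tau_p>\hat\tau_p$ for $\lambda_0>\lambda_c$.
3. $\sup_{\lambda_0}(\tau_p-\hat\tau_p)\to\tau_p^0$ as $N\to0$.

*Proof:* Deleting points of $\eta$ increases $V$, so $\tau_p/\tau_p^0\le\mathbb Ee^{-Z}$. By convexity, both $\tau_p/\tau_p^0$ and $\hat\tau_p/\tau_p^0$ lie in $[e^{-\lambda_0W},\,1-Q+Qe^{-\lambda_0W}]$. This gives 1).

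The function $\log(\tau_p/\hat\tau_p)$ is convex in $\lambda_0$. It vanishes at $0$ with slope $QW-a_1<0$, and it tends to infinity by Theorem 4.2. This gives 2).

For 3), take $\lambda_0=Q^{-\gamma}$ with $1<\gamma<g(\delta)/\delta$. Since $W\ge cR^{2-\alpha}$, we have $\hat\tau_p\to0$, while $\tau_p\to\tau_p^0$ by Theorem 4.3. ∎

## V. Coverage Probability in Secondary Network

### A. Exact Coverage Probability

Place the typical ST at the origin and its receiver at $y_0$. In this section,
$$w(y)=\ell_{s_s}(y-y_0),\qquad v(x)=\begin{cases}\bar\ell_{s_sP_p/P_s}(x-y_0)&\text{under PRA,}\\ \ell_{s_sP_p/P_s}(x-y_0)&\text{under PTA,}\end{cases}$$
and $j=k(1-v)$, $\tau_s^0=\exp(-\mu_p\int kv)$.

**Theorem 5.1.** With these functions in (1), Theorem 4.1 holds with $\tau_s,\tau_s^0$ in place of $\tau_p,\tau_p^0$.

*Proof:* Given $\eta$, the typical ST is active with probability $V_0$, independently of its SIR. Hence $\tau_s=\mathbb E[V_0\Pi e^{-Z}]/Q$, with $\Pi$ and $Z$ as in (2). The weight $V_0\Pi=\prod_{x\in\eta}j(x)$ has mean $Q\tau_s^0$. Continue as before. ∎

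### B. Closed Form and Small Thresholds

For the rest of this section, all parameters other than $\lambda_0$ and $N$ are fixed, and either protocol is allowed. Put $\nu=\lambda_0/\mu_p$ and $\zeta=\log\nu-mg'(1)$. Let $\Theta=0$ if $m<1$, and otherwise
$$\Theta=\begin{cases}H_{1,2}(\nu)/(\nu Q),&\zeta\le0,\\ 1+\zeta^2/m,&\zeta\ge0.\end{cases}$$
This term accounts for the STs in the same spectrum hole as the typical one.

**Theorem 5.2.** Uniformly in $\lambda_0>0$ and $N>0$,
$$\log\frac{\tau_s^0}{\tau_s}\asymp\Xi\big(\lambda_0s_s,\max\{R,s_s^{1/\alpha}\}\big)+\Theta.$$

**Theorem 5.3.** As $N\to0$,
$$\sup_{\lambda_0>0}\Big|\tau_s-\Phi\Big(-\frac{\zeta}{\sqrt{m|g''(1)|}}\Big)\Big|\to0.$$

*Proof:* See Appendix E for both theorems. ∎

### C. Spatial Throughput

By strict concavity, there is a unique $t_*\in(0,\delta)$ with $g'(t_*)=g(\delta)/\delta$. Define
$$\kappa=g(t_*)-\frac{t_*g(\delta)}\delta>0,\qquad J=\int we^{\xi_{t_*}},\qquad A_*=\frac{\Gamma(1-t_*)\,\mathbb EJ^{t_*-1}}{s_s^{t_*}K_0^{t_*/\delta}\sqrt{2\pi|g''(t_*)|}}.$$
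The variable $J$ is finite and bounded away from zero, so $0<A_*<\infty$.

**Theorem 5.4.** Put $X=K(\lambda_0s_s)^\delta$. As $N\to0$, uniformly in $\lambda_0$,
$$C_s=\frac{A_*Q^\kappa}{\sqrt{\log(1/Q)}}\Big(X^{t_*/\delta}e^{-X}+o(1)\Big).$$
In particular,
$$\sup_{\lambda_0}C_s\sim A_*\Big(\frac{t_*}{e\delta}\Big)^{t_*/\delta}\frac{Q^\kappa}{\sqrt{\log(1/Q)}}.$$

*Proof:* See Appendix F. ∎

*Remark 5.1.* Theorem 4.3 gives $C_p=\mu_p\tau_p^0\exp(-(s_p/s_s)^\delta X)+o(1)$. Varying $X$ therefore traces the whole limiting trade-off between the two throughputs. The curve is the same for PRA and PTA.

## VI. Numerical Results

The exponents can be evaluated from $g(t)=\sum_{n\ge1}(-1)^{n+1}\binom tn n^{-\delta}$. Table II gives rounded values for $\alpha=4$ and $Q\to0$, ignoring factors $Q^{o(1)}$. These are evaluations of the limit theorems, not simulations.

**Table II. Exponents for $\alpha=4$**

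| Quantity | From [1], under its assumptions | This paper |
|---|---|---|
| $\lambda_0$ at which $\tau_p$ collapses | $Q^{-1}$ | $Q^{-1.42}$ |
| $\lambda_0$ at which $\tau_s$ collapses (PTA) | between $Q^{-0.29}$ and $Q^{-1}$ | $Q^{-0.43}$ |
| $\sup_{\lambda_0}C_s$ (PTA) | between $Q^{0.71}$ and $1$ | $Q^{0.10}$ |

## VII. Conclusion

We have characterized coverage under threshold-based OSA without Poisson or independence assumptions. The mean access probability governs the loss at low secondary density, and the moment of order $2/\alpha$ governs it at high density. At a fixed threshold our exact formulas are series, and our closed forms hold up to constants that we have not optimized. Rates of convergence for the limits $N\to0$ remain open.

## Appendix A. Preliminaries and Proof of Lemma 3.2

Write $\lambda=\lambda_0$, $b=1-k$ and $f=\log k$. For a bounded $j\ge0$ with $\int|1-j|<\infty$, let $\Pi_j=\prod_{x\in\eta}j(x)$. Under $\mathbb P^j$, let $\eta$ be a PPP of density $\mu_pj$. Write $\mathbb P_t$ for $\mathbb P^{k^t}$. We use the following known facts; see [13] for the first three.

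- *Tilting.* $\mathbb E[\Pi_jY]=e^{-\mu_p\int(1-j)}\,\mathbb E^jY$ for $Y\ge0$.
- *Mecke formula.* $\mathbb E^j\sum_{x\in\eta}Y(x,\eta)=\mu_p\int j(x)\,\mathbb E^jY(x,\eta\cup\{x\})\,dx$ for $Y\ge0$.
- *Harris inequality.* Bounded increasing functions of a PPP are nonnegatively correlated.
- *Berry–Esseen bound* [14]. Under $\mathbb P^j$, the distribution function of the standardized sum $\sum_{x\in\eta}f(x)$ is within $C\mu_p\int|f|^3j\,/(\mu_p\int f^2j)^{3/2}$ of $\Phi$.
- *Local limit theorem* [15]. Let $S_n$ be a sum of $n$ i.i.d. vectors in $\mathbb R^d$ with finite nonsingular covariance, whose characteristic function has modulus less than $1$ off the origin. For each cube $B$, uniformly in $x$, $\mathbb P(S_n\in x+B)=|B|p_n(x)+o(n^{-d/2})$. Here $p_n$ is the Gaussian density with the mean and covariance of $S_n$.

**Convention.** Unless stated otherwise, the unit of length is chosen so that $\mu_p=1$, and $R$ is large. Then $m\asymp R^2$. In Appendices A–C, constants depend only on $\alpha$ and on quantities that are explicitly fixed.

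For $\omega:\mathbb R\to[0,\infty)$, put
$$\|\omega\|=\min\Big\{\sup\omega,\ R^{-1}\sum_{n\in\mathbb Z}\sup_{[n,n+1]}\omega\Big\}.$$
Translating $\omega$ changes this by at most a factor $2$.

Suppose that $j\ge c$ on a disc of radius $R$ centered at distance $3R$ from the origin. Then under $\mathbb P^j$, the sum $\log V_0=\sum f(x)$ has an independent summand coming from a PPP of density $c$ on that disc, where $|f|\asymp1$. By the Berry–Esseen bound, each unit interval has probability at most $C/R$. Hence
$$\mathbb E^j\omega(\log V_0)\le C\|\omega\|.\tag{3}$$

*Proof of Lemma 3.2:* For bounded $m$, both sides are comparable to $\min\{\nu^{t_1},\nu^{t_2}\}$. Otherwise let $t$ be the minimizer and $\omega(u)=\min\{e^{(t_1-t)u},e^{(t_2-t)u}\}$. The expectation in the lemma equals $\nu^tM(t)\,\mathbb E_t\omega(\log\nu V_0)$. With $\varepsilon=\min\{t-t_1,t_2-t\}$, it suffices to show that
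$$\mathbb E_t\omega(\log\nu V_0)\asymp\|\omega\|\asymp(1+\varepsilon R)^{-1}.\tag{4}$$
The upper bounds follow from (3) and a geometric sum.

Under $\mathbb P_t$, the variable $\log\nu V_0$ has variance $m|g''(t)|$, Berry–Esseen error $O(1/R)$, and mean $\frac d{dt}\log(\nu^tM(t))$. If $t$ is an endpoint, the mean lies in a half-line on which $\omega=1$, and the lower bound follows.

If $t$ is interior, the mean is zero. Take an interval of length $\min\{R,D/\varepsilon\}$ next to zero, on the side where $\omega$ decays more slowly. There $\omega\ge e^{-D}$. For a large constant $D$, the interval has probability at least $c/(1+\varepsilon R)$. ∎

## Appendix B. Shape of a Spectrum Hole

Put $U(y)=V(y)/V_0$. Let $\tilde U$ denote the geometric mean of $U$ over any fixed axis-parallel rectangle that contains $0$ and has height $1$ and width at most $1$. Throughout, $\min\{t_*,\delta/2\}\le t\le2$ and $q=\min\{1,3t/4\}$.

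Let $\chi$ be increasing and absolutely continuous with $\chi(0)=0$, and let $z\ge0$. Sweeping a square $B$ from left to right gives
$$\chi\Big(\int_BzV\Big)=\int_Bz(y)V(y)\,\chi'\Big(\int_{B_y}zV\Big)dy,\qquad B_y=\{y'\in B:y_1'\le y_1\}.\tag{5}$$
For a unit square, Jensen's inequality gives
$$\int_{B_y}V\ge\varepsilon_yV(y)\tilde U_y.\tag{6}$$
Here $\varepsilon_y$ is the width of $B_y$, and $\tilde U_y$ is the geometric mean of $V/V(y)$ over $B_y$. By stationarity, $(V(y),\tilde U_y)$ has the law of a pair $(V_0,\tilde U)$.

**Lemma B.1.**

(a) For $0\le p\le2$, we have $\mathbb E_t[\omega(\log V_0)\tilde U^{-p}]\le C\|\omega\|$.

(b) For $D\ge0$, let $A_D=\int_{D\le|y|\le R^4}(1+|y|)^\alpha U(y)\,dy$. Then
$$\mathbb E_t[\omega(\log V_0)A_D^q]\le C\|\omega\|\big(e^{-cD^2}+e^{-cR^2}\big).$$

(c) Fix $t$ and a disc, and regard $U$ as a continuous function on that disc. As $R\to\infty$, $U$ converges in law under $\mathbb P_t$ to $e^{\xi_t}$. Moreover, if $\log\nu=mg'(t)+O(1)$, then
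$$\sqrt{2\pi m|g''(t)|}\ \mathbb E_t\Psi(\log\nu V_0,U)\to\int_{\mathbb R}\mathbb E\Psi(u,e^{\xi_t})\,du$$
for every bounded continuous $\Psi$ that vanishes for large $|u|$.

*Proof:* By scaling, $|\nabla^nf(x)|\le C|x|^{-n}e^{-2|x|/R}$ for $n=1,2,3$. Also, $\int k^t|x|^{-2}e^{-|x|/R}dx$ is finite and independent of $R$.

(a) We have $\tilde U^{-p}=\prod_{x\in\eta}e^{p\Delta(x)}$, where $\Delta(x)$ is $f(x)$ minus the average of $f(x-y)$ over the rectangle. For $|x|\le5$ we have $f(x)=\alpha\log(|x|/R)+O(1)$. Since $|x-y|\ge|x_2-y_2|$, this gives $\Delta\le C$ on $|x|\le3$.

For $|x|>3$, Taylor's formula gives
$$e^{p\Delta(x)}-1=p\,\bar y\cdot\nabla f(x)+O(|x|^{-2}e^{-|x|/R}),$$
where $\bar y$ is the center of the rectangle. The first term is odd in $x$. Therefore
$$\mathbb E_t\tilde U^{-p}=\exp\int k^t(e^{p\Delta}-1)\le C.$$
Weighting by $\tilde U^{-p}$ gives a PPP of density $k^te^{p\Delta}\ge k^4$. Now apply (3).

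(b) For a unit square $B$, (5) and (6) give
$$\Big(\int_BU\Big)^q\le\int_B\varepsilon_y^{q-1}U(y)^q\tilde U_y^{q-1}dy.\tag{7}$$
By the Cauchy–Schwarz inequality,
$$\big(\mathbb E[V_0^{t-q}V(y)^q\tilde U_y^{q-1}]\big)^2\le\mathbb E[(V_0V(y))^{t/2}]\;\mathbb E[V_0^{3t/2-2q}V(y)^{2q-t/2}\tilde U_y^{2q-2}].$$
The last factor is at most $CM(t)$. This follows from (a) if $q=3t/4$, and from Hölder's inequality if $q=1$. The other factor equals
$$M(t)\exp\Big\{-\frac12\int\big(k(x)^{t/2}-k(x-y)^{t/2}\big)^2dx\Big\}.$$
On the disc of radius $R$ about $-3Ry/|y|$, we have $|x-y|\ge|x|+|y|/2$. The difference inside the square is therefore at least $c\min\{|y|/R,1\}$ in absolute value there. Hence
$$\mathbb E_t[U(y)^q\tilde U_y^{q-1}]\le Ce^{-c\min\{|y|^2,R^2\}}.$$
Weighting $\mathbb P_t$ by $U(y)^q\tilde U_y^{q-1}$ gives a PPP of density at least $k(x)k(x-y)$, which is bounded below on the same disc. By (3), inserting $\omega(\log V_0)$ multiplies the bound by at most $C\|\omega\|$. Now sum (7) over the $O(R^8)$ relevant unit squares, using the subadditivity of $u\mapsto u^q$.

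(c) Let $G_R=-\sum_{x\in\eta}\nabla f(x)$. Rescaling $x$ by $R$ shows that $(\log V_0,RG_R)$ has the law of a fixed Lévy process at time $R^2$. Its mean is $(-mg'(t),0,0)$. By symmetry its covariance is diagonal, with entries $m|g''(t)|$, $R^2\sigma_t^2$, $R^2\sigma_t^2$, because $\frac12\int k^t|\nabla f|^2=\sigma_t^2$.

A nontrivial linear combination of $f,\partial_1f,\partial_2f$ is continuous off the origin, is not identically zero, and vanishes at infinity. So the characteristic function has modulus less than $1$ off the origin.

Apply the central and local limit theorems at time $\lfloor R^2\rfloor$; the remaining increment is independent and tight. Sum the local estimate over the $O(R^2)$ unit squares on which $G_R$ is bounded. The one-dimensional local theorem shows that no mass is lost at large $G_R$. This proves both assertions with $U$ replaced by $\exp(G_R\cdot y-t\sigma_t^2|y|^2/2)$.

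It remains to justify this replacement. We have
$$\log U(y)-G_R\cdot y=\sum_{x\in\eta}e_y(x),\qquad e_y(x)=f(x-y)-f(x)+y\cdot\nabla f(x).$$
Fix $\varepsilon>0$. On the given disc, $\min\{1,\sup_y|e_y(x)|\}\le C|x|^{-2}$. The sum of these minima over $|x|\le\varepsilon R$ therefore has mean at most $C\varepsilon^{\alpha t}$. By the Mecke formula and (3), its mean on an event $\{|\log\nu V_0|\le C\}$ is at most $C\varepsilon^{\alpha t}/R$.

For $|x|>\varepsilon R$, we have $e_y(x)=\frac12y^{\mathsf T}\nabla^2f(x)y+O(|x|^{-3})$. The sum of the error bounds has mean $O(1/R)$ and variance $O(R^{-4})$. The sum of the Hessians has variance $O(R^{-2})$. Its mean does not depend on $R$, and as $\varepsilon\to0$ it tends to
$$\int k^t\nabla^2f=-t\int k^t\,\nabla f\,\nabla f^{\mathsf T}=-t\sigma_t^2\,\mathrm{Id}.$$
By Chebyshev's inequality, any fixed deviation of these two sums has probability $O(R^{-2})=o(1/R)$. Let $R\to\infty$ and then $\varepsilon\to0$. ∎

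Let $h(u)=\min\{u,u^\delta\}$, and let $S$ be the integral of $V$ over a unit square. Note that $h'(uu')\le(1+u'^{\,\delta-1})h(u)/u$. So (5), (6) and part (a) give
$$\mathbb ES^t\le CM(t)\quad(t\le1),\qquad\mathbb Eh(\nu S)\le CH_{\delta,1}(\nu).\tag{8}$$
For the second bound, tilt at the minimizer and use (4).

## Appendix C. Laplace Functional of the Active STs

For integrable $z\ge0$, put $F^j(z)=-\log\mathbb E^j\exp(-\int zV)$, and write $F$ when $j\equiv1$. This functional is increasing and concave in $z$, and decreasing in $j$. By the Harris inequality it is subadditive in $z$. Define
$$z_-(y)=\Lambda|y|^{-\alpha}\mathbf 1_{\{|y|\ge r\}},\qquad z_+(y)=\Lambda\max\{|y|,r\}^{-\alpha},\qquad\bar z=\Lambda r^{-\alpha}.$$

**Lemma C.1.**

(a) For all $\mu_p,R,\Lambda>0$ and $r\ge R$, we have $F(z_-)\asymp F(z_+)\asymp\Xi(\Lambda,r)$. For $\mu_p=1$ and large $R$, the upper bound holds for all $r\ge1$.

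(b) If $R\to\infty$, $R\le r\le2R^4$ and $K\Lambda^\delta\to X\in(0,\infty)$, then $F(z_-)\to X$.

*Proof:* For a square $B$ of fixed integer side $L$, put
$$S=\int_BV,\qquad\psi(u)=\mathbb E(1-e^{-uS}),\qquad\varphi(u)=-\log(1-\psi(u)).$$
For $L=1$ and $r\ge1$, subadditivity and concavity give
$$F(z_+)\le C\int\varphi(z_+(y))\,dy\le Cr^2\bar z^\delta\int_0^{\bar z}\varphi(u)u^{-1-\delta}du.\tag{9}$$
This holds in any unit of length. In Steps 1–3, $\mu_p=1$ and $R$ is large, so that $\rho\asymp1$ and $\Xi\asymp r^2H_{\delta,1}(\bar z)$.

*Step 1: upper bound.* Suppose $\psi(u_0)\le1/2$. For large $R$, each point added to $B$ at least halves $S$. Adding $n$ independent uniform points of $B$ to $\eta$ gives a law whose density with respect to $\mathbb P$ is at most $\eta(B)^n$. Hence
$$\mathbb E[\eta(B)^ne^{-2^nu_0S}]\ge1/2.$$
By the Cauchy–Schwarz inequality, $\varphi(2^nu_0)\le\log(4\,\mathbb E\eta(B)^{2n})\le C_L(1+n^2)$. It follows that
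$$\int_{u_0}^\infty\varphi(u)u^{-1-\delta}du\le C_Lu_0^{-\delta}.\tag{10}$$
Take $L=1$ and $\psi(u_0)=1/2$. On $[0,u_0]$ we have $\varphi\le2\psi$ and $\psi(u)\ge u/(2u_0)$. Together with (10), this allows us to replace $\varphi$ by $C\psi$ in (9). By (8),
$$F(z_+)\le Cr^2\,\mathbb Eh(\bar zS)\le C\,\Xi.$$

*Step 2: lower bound.* Assume first that $\bar z\le e^{CR^2}$. Let $V^{\rm loc}(y)$ be the product defining $V(y)$, restricted to $|x-y|\le R^2$. Put $b_R=b\mathbf 1_{\{|x|>R^2\}}$ and $\beta=\int b_R$. Then
$$0\le V^{\rm loc}(y)-V(y)\le\sum_{x\in\eta}b_R(x-y),\qquad\beta\le e^{-R^\alpha/2}.\tag{11}$$
Since $\alpha>2$, we have $\beta e^{CR^2}\to0$ for every $C$.

Apply Hölder's inequality with exponents $R/(R-1)$ and $R$. The error term is $R^{-1}\int(e^{Rz_-*b_R}-1)$, and $R\bar z\beta\le1$. We obtain
$$F(z_-)\ge-(1-1/R)\log\mathbb Ee^{-\int z_-V^{\rm loc}}-2\beta\int z_-.$$
Keep only a periodic array of squares $B$ of side $R^3$, separated by corridors of width $2R^2$. The restrictions of $V^{\rm loc}$ to these squares are independent. Therefore
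$$-\log\mathbb Ee^{-\int z_-V^{\rm loc}}\ge\sum_B\mathbb E\big(1-e^{-\int_Bz_-V}\big).$$
Whenever $z_-(y)>0$, we have $z_-(y+y')\le z_-(y)(1+|y'|/R)^\alpha$. So by (5) and stationarity, the term of $B$ is at least
$$\int_B\mathbb E\big[z_-(y)V_0e^{-z_-(y)V_0A}\big]dy,\qquad A=\int_{y_1\le0,\ |y|\le R^4}(1+|y|/R)^\alpha U(y)\,dy.$$
Average over translations of the array, and substitute $u=z_-(y)V_0A$. This gives
$$F(z_-)\ge(1-C/R)\,\pi\delta\Lambda^\delta\,\mathbb E\Big[V_0^\delta A^{\delta-1}\int_0^{\bar zV_0A}u^{-\delta}e^{-u}du\Big]-C\beta r^2\bar z.\tag{12}$$

For $D\ge1$, the first term is at least $cD^{\delta-1}r^2\,\mathbb E[h(\bar zV_0);A\le D]$. Since $A\le A_0$, Lemma B.1(b) and (4) give
$$\mathbb E[h(\bar zV_0);A>D]\le CD^{-3\delta/4}\,\mathbb Eh(\bar zV_0).$$
Choosing $D$ large, we find that the first term is at least $c\,\Xi$. The second term is $o(\Xi)$, because $\mathbb Eh(\bar zV_0)\ge Qh(\bar z)\ge\bar ze^{-CR^2}$.

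Finally, if $\bar z>Q^{-g'(\delta)}$, increase $r$ until equality holds. This decreases $F(z_-)$ and leaves $r^2H_{\delta,1}(\bar z)=\Lambda^\delta M(\delta)$ unchanged. So the lower bound holds for all $\bar z$.

*Step 3: proof of (b).* Put
$$A_\infty=\int_{y_1\le0}e^{\xi_\delta}=\frac{2\pi}{\delta\sigma_\delta^2}\exp\Big(\frac{|G|^2}{2\delta\sigma_\delta^2}\Big)\Phi\Big(\frac{-G_1}{\sigma_\delta\sqrt\delta}\Big).$$
Integrating against the density of $G$ gives
$$\mathbb EA_\infty^{\delta-1}=\Big(\frac{2\pi}{\delta\sigma_\delta^2}\Big)^{\delta-1}\delta\int_{\mathbb R}\Phi^{\delta-1}d\Phi=I(\delta)^{1-\delta}.\tag{13}$$
Under $\mathbb P_\delta$, Lemma B.1(b) and (c) show that $A\to A_\infty$ in law. Moreover,
$$\log(\bar zV_0)=m\big(g(\delta)/\delta-g'(\delta)\big)+O_{\mathbb P}(R)\to\infty.$$
Fatou's lemma in (12) now gives $\liminf F(z_-)\ge X$.

For the upper bound, use squares of fixed side $L$. Subadditivity gives
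$$F(z_-)\le(1+o(1))\,L^{-2}\pi\delta\Lambda^\delta\int_0^\infty\varphi(u)u^{-1-\delta}du.$$
Fix $\varepsilon<1/2$ and let $\psi(u_0)=\varepsilon$. By (8), $\varepsilon\le C_Lu_0^{\delta/2}M(\delta/2)$. Strict concavity of $g$ then gives $u_0^{-\delta}=O(M(\delta/2)^2)=o(M(\delta))$. Use $\varphi\le\psi/(1-\varepsilon)$ below $u_0$, and (10) above it. We get
$$F(z_-)\le\frac{1+o(1)}{1-\varepsilon}\,\pi\Gamma(1-\delta)\Lambda^\delta L^{-2}\,\mathbb ES^\delta+o(1).$$
By (5),
$$\frac{\mathbb ES^\delta}{M(\delta)}=\delta\int_B\mathbb E_\delta\Big(\int_{B_y-y}U\Big)^{\delta-1}dy.$$
By (6) and Lemma B.1(a), the power inside the expectation has $L^2$ norm at most $C\min\{1,\varepsilon_y\}^{\delta-1}$, where $\varepsilon_y$ is again the width of $B_y$. So we may let $R\to\infty$ and replace $U$ by $e^{\xi_\delta}$. As $L\to\infty$, the same bound and dominated convergence show that $L^{-2}$ times the result tends to $\delta\,\mathbb EA_\infty^{\delta-1}$. Letting $\varepsilon\to0$ and using (13) proves (b).

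*Step 4: the remaining values of $m$.* Now choose the unit of length so that $R=1$. For bounded $m$ we have $\Xi\asymp\rho r^2h(\bar z/\rho)$.

Let $m\le1/4$, so that $\rho\asymp\log(1/m)$. Since $V(y)\ge1-\sum_{x\in\eta}b(x-y)$,
$$F(z)\ge\int z-\mu_p\int(e^{z*b}-1)\ge\Big(1-me^{(\sup z)\int b}\Big)\int z.$$
The bracket is at least $1/2$ if $\sup z\le c\rho$. Increasing $r$, if necessary, until $\bar z\le c\rho$ gives $F(z_-)\ge c\,\Xi$.

Conversely, put $k_0=1-e^{-2^{\alpha/2}}<1$. On the event that a unit square contains exactly $n$ points, $S\le k_0^n$. Hence
$$\varphi(u)\le uk_0^n+\mu_p+n\log(n/\mu_p).$$
For $u\ge\rho$, the choice $n=\lceil C\log(eu/\rho)\rceil$ gives $\varphi(u)\le C\rho\log^2(eu/\rho)$. Also $\varphi(u)\le u$ always. So (9) gives $F(z_+)\le C\,\Xi$.

The values of $m$ not yet covered form a compact interval, on which $\Xi\asymp r^2h(\bar z)$. Since $F$ decreases in $\mu_p$, the bounds at its two endpoints suffice. ∎

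## Appendix D. Proofs of Theorems 4.2 and 4.3

Let $z=\lambda w$. For either network, $\log(\tau^0/\tau)=F^j(z)$, with $j$ as in Section IV or V.

*Proof of Theorem 4.2:* Put $r=\max\{R,s_p^{1/\alpha}\}$ and $\Lambda=\lambda s_p$. Under PRA,
$$w(y)\le\min\{1,\ s_p|y|^{-\alpha},\ s_pR^{-\alpha}\}.$$
Keeping only $u\le1$ in the definition of $w$ gives $w(y)\ge cs_p|y|^{-\alpha}$ for $|y|\ge r$. Thus $cz_-\le z\le z_+$.

Under PTA, $d_p^\alpha/s_p=P_p/(\theta_pP_s)$ is bounded. The upper bound on $w$ holds up to a constant, because $k(y-y_0)\le(|y|+d_p)^\alpha/R^\alpha$. The lower bound holds for $|y|\ge r+d_p$, and $r+d_p\asymp r$. In both cases, Lemmas C.1(a) and 3.2 give $F(z)\asymp\Xi_p$.

We now compare $F^j$ with $F$. Let $j\le1$ and $a=\mu_p\int(1-j)$. Then
$$F\le F^j\le C\big(F+\log\mathbb E\Pi_j^{-\delta/4}\big),\qquad1-e^{-F^j}\le e^aF.\tag{14}$$
The first inequality is monotonicity, and the last uses $d\mathbb P^j/d\mathbb P\le e^a$. For the middle one, choose $\theta$ with $\theta/(1-\theta)=\delta/4$. Hölder's inequality gives
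$$e^{-F}\le\mathbb Ee^{-\theta Z}\le\big(\mathbb E[\Pi_je^{-Z}]\big)^\theta\big(\mathbb E\Pi_j^{-\delta/4}\big)^{1-\theta}.$$

For the primary link, $a=\log(1/\tau_p^0)$. Using Jensen's inequality for the circular average under PRA, we have
$$\log\mathbb E\Pi^{-\delta/2}\le\mu_p\int\big((1+\theta_pd_p^\alpha|x|^{-\alpha})^{\delta/2}-1\big)dx=Ca.\tag{15}$$
Hence $a+F^j\asymp a+F$, which is the first claim.

Let $a\le\log2$. The last inequality of (14) gives $F^j\le4F$ when $F\le1/4$. The middle one gives $F^j\le CF$ when $F>1/4$. This is the second claim. ∎

From now on, constants may depend on the fixed link parameters. Split $z=z_{\rm n}+z_{\rm f}$ into its parts on $|y|\le R^4$ and $|y|>R^4$, and split $Z=Z_{\rm n}+Z_{\rm f}$ accordingly. Let $s$ be $s_p$ or $s_s$. We claim that in all four cases
$$K(\lambda s)^\delta\to X\in(0,\infty)\quad\Longrightarrow\quad F^j(z_{\rm f})\to X.\tag{16}$$
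Indeed, $w(y)\sim s|y|^{-\alpha}$ uniformly on $|y|>R^4$, so $F(z_{\rm f})\to X$ by Lemma C.1(b). The integral $\int z_{\rm f}V^{\rm loc}$ depends only on the points with $|x|>R^3$. On that region, $\mathbb P^j$ and $\mathbb P$ differ in total variation by at most $\int_{|x|>R^3}(b+v)=o(1)$. By (11),
$$e^{-F(z_{\rm f})}\ge e^{-F^j(z_{\rm f})}\ge e^{-F(z_{\rm f})}-\beta\lambda W-o(1),$$
which proves (16).

*Proof of Theorem 4.3:* Both functions in the theorem are decreasing in $X=K(\lambda s_p)^\delta$, and the limit $\tau_p^0e^{-X}$ falls continuously from $\tau_p^0$ to $0$. So it suffices to treat each fixed $X\in(0,\infty)$. By (8) and $w\le1$,
$$1-e^{-F^j(z_{\rm n})}\le\frac{\mathbb EZ_{\rm n}^{\delta/2}}{\tau_p^0}\le CR^8\lambda^{\delta/2}M(\delta/2)\le CR^8Q^{g(\delta/2)-g(\delta)/2}\to0.$$
Since $F^j(z_{\rm f})\le F^j(z)\le F^j(z_{\rm n})+F^j(z_{\rm f})$, the theorem follows from (16). ∎

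## Appendix E. Proofs of Theorems 5.2 and 5.3

Put $J_R=\int_{|y|\le R^4}wU$. Then $Z_{\rm n}=\lambda V_0J_R$ and $c\tilde U\le J_R\le A_0$, where $\tilde U$ is taken over the centered unit square. For large $R$ and $1/2\le t\le1$,
$$\mathbb E_tZ_{\rm f}\le C\lambda Q,\qquad\mathbb E_t(1-\Pi)\le\int k^{1/2}v=o(1).\tag{17}$$
The first bound holds because $\mathbb E_tV(y)\le Qe^{b*b(y)}\le2Q$ for $|y|>R^4$. The second follows by dominated convergence.

*Proof of Theorem 5.2:* Write $F^j=F^j(z)$, and write $\Xi$ for the first term in the theorem. By Lemma C.1(a), $F^j\ge F(z)\ge c\,\Xi$. Since $\mathbb EV_0^{-\delta/2}=e^{Cm}$, we obtain from (14), the analogue of (15), and the Cauchy–Schwarz inequality that
$$F^j\le C(F(z)+m+1).\tag{18}$$
Suppose $R$ is bounded. Then $z\le Cz_+$, and the argument for Theorem 4.2 gives $F^j\asymp F(z)\asymp\Xi$. Also $\Theta\le C\,\Xi$, since $\Theta\le Ch(\lambda)$ and $\Xi\asymp h(\lambda)$ when $1\le m\le C$. So we may assume that $R$ is large. Since $j\le k$, we have $e^{-F^j}\le\mathbb E_1e^{-Z}$.

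*Lower bound for $\zeta\le0$.* By Lemma 3.2, $\Theta\asymp\mathbb E_1\min\{1,\lambda V_0\}$. By (4) and Lemma B.1(a), the event $\{\tilde U<c\}$ carries at most half of this expectation if $c$ is small. Hence $F^j\ge\mathbb E_1(1-e^{-Z})\ge c\,\Theta$.

*Lower bound for $\zeta\ge0$.* Monotonicity in $\lambda$ gives $F^j\ge c$. For $0\le\theta\le1/2$, the inequality $e^{-Z}\le Z^{-\theta}$ and Lemma B.1(a) give
$$\mathbb E_1e^{-Z}\le C\lambda^{-\theta}M(1-\theta)/Q\le Ce^{-\theta\zeta+C\theta^2m}.$$
If $\zeta\le2m/\delta$, take $\theta=c\zeta/m$ to get $F^j\ge c\,\Theta$. If $\zeta>2m/\delta$, then $\Xi\asymp\lambda^\delta M(\delta)\ge e^{\delta\zeta/2}\ge c\,\Theta$.

*Upper bound for $\zeta\ge0$.* First let $\zeta\le c_1m$, with $c_1$ small. Choose $t=1-\theta$ with $mg'(t)=\log\lambda+R$. Then $\theta\le C(\zeta+R)/m\le1/2$.

Under $\mathbb P_t$, we have $\log\lambda V_0\in[-2R,-R]$ with probability at least $c$. With probability $1-o(1)$ we also have $J_R\le e^R$, $Z_{\rm f}\le1$ and $\Pi\ge1/2$. This follows from Lemma B.1(b), (17) and $g'(1)<1$. Therefore
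$$\tau_s=\frac{M(t)}Q\,\mathbb E_t[V_0^\theta\Pi e^{-Z}]\ge ce^{-\theta(\zeta+2R)},$$
and so $F^j\le C\,\Theta$.

Now let $\zeta>c_1m$, so that $m\le C\,\Theta$. Lemma C.1(a) with $r=1$ gives $F(z)\le C\lambda^\delta M(\delta)$. If $\lambda^\delta M(\delta)\ge1$, then the minimizer in $\Xi$ is $\delta$, because $g(\delta)/\delta>g'(\delta)$. In all cases $F(z)\le C(1+\Xi)$, and (18) gives the bound.

*Upper bound for $\zeta\le0$.* The previous case gives $F^j\le C$. Since $d\mathbb P^j/d\mathbb P_1\le C$, it follows that
$$F^j\le C\,\mathbb E_1\min\{1,Z\}\le C\,\mathbb E_1\min\{1,\lambda V_0J_R\}+C\lambda Q.$$
Let $t\in[1,2]$ be the minimizer in $H_{1,2}(\lambda)$. We have
$$\min\{1,\lambda V_0J_R\}\le\min\{1,(\lambda V_0)^q\}(1+A_0^q).$$
Tilting at $t$ produces the weight $\omega(u)=e^{(1-t)u}\min\{1,e^{qu}\}$. Since $q+1-t\ge\frac23(2-t)$, we have $\|\omega\|\le C/(1+(t-1)(2-t)R)$. Lemma B.1(a) and (b) then bound the expectation by $C\,\Theta$.

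Finally, $\lambda\le Q^{-g'(1)}$ and $g(t)\le1+(t-1)g'(1)$. These give $\Theta/(\lambda Q)\ge cR^{-1}Q^{g'(1)-1}\ge c$. ∎

*Proof of Theorem 5.3:* By monotonicity, it suffices to keep $\zeta/\sqrt m$ fixed. We have $\tau_s=\mathbb E_1[\Pi e^{-\lambda V_0J_R-Z_{\rm f}}]$. By (17), $\Pi\to1$ and $Z_{\rm f}\to0$ in probability. By Lemma B.1(a) and (b), $\log J_R$ is tight. The variable $\log\lambda V_0$ is asymptotically normal, with mean $\zeta$ and variance $m|g''(1)|\to\infty$. Hence $\tau_s=\mathbb P_1(\lambda V_0<1)+o(1)$, and the theorem follows. ∎

## Appendix F. Proof of Theorem 5.4

Let $t=t_*$ and $u=\log\lambda V_0$. The definitions give
$$\lambda^tM(t)=s_s^{-t}(X/K_0)^{t/\delta}Q^\kappa.$$
By passing to subsequences, we may assume that $X$ converges in $[0,\infty]$.

*Near field.* Put
$$T=\lambda\mathbb E[V_0e^{-Z_{\rm n}}]=\lambda^tM(t)\,\mathbb E_t\big[e^{(1-t)u}\exp(-e^uJ_R)\big].$$
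The integrand is at most $C\min\{e^{(1-t)u},e^{-tu}\}(1+\tilde U^{-1})$. By Lemma B.1(a), the range $|u|\ge D$ contributes at most $Ce^{-cD}/R$ to the expectation. In particular,
$$C_s\le T\le CX^{t/\delta}Q^\kappa/R.\tag{19}$$
This settles the case $X\to0$.

Suppose that the limit of $X$ is finite and positive. Then $\log\lambda=mg'(t)+O(1)$, by the choice of $t_*$. Restrict $u$ to a bounded range using the estimate above, and restrict $J_R$ to a bounded disc using Lemma B.1(b). Apply Lemma B.1(c), and then remove the restrictions. Since $\int e^{(1-t)u}\exp(-e^uJ)\,du=\Gamma(1-t)J^{t-1}$, we obtain
$$T\sim A_*X^{t/\delta}Q^\kappa/\sqrt m.\tag{20}$$
The same holds for $T'=\lambda\mathbb E[V_0\Pi e^{-Z_{\rm n}}]$. Indeed, the Mecke formula and (3) give
$$\mathbb E_t[1-\Pi;\ |u|\le D]\le C_DR^{-1}\int k^tv=o(1/R).$$

*Far field.* The Harris inequality under $\mathbb P^j$ gives
$$C_s\ge T'e^{-F^j(z_{\rm f})}.$$
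For an upper bound, drop $\Pi$ and the part of $z$ on $R^4<|y|\le2R^4$, and let $z'=z\mathbf 1_{\{|y|>2R^4\}}$. Replacing $V$ by $V^{\rm loc}$ makes the near and far factors independent. By (11), making this replacement and then undoing it costs at most $C\lambda(1+\lambda)\beta$. Hence
$$C_s\le Te^{-F(z')}+C\lambda(1+\lambda)\beta.\tag{21}$$
If $X\le R^3$, then $\lambda\le e^{CR^2}$, and the last term is $o(Q^\kappa/R)$.

When $X$ has a finite positive limit, both $F^j(z_{\rm f})$ and $F(z')$ equal $X+o(1)$, by (16) and Lemma C.1(b). Together with (20), this proves the theorem in that case.

When $X\to\infty$, Lemma C.1(a) gives $F(z')\ge cX$. If $X\le R^3$, then (19) and (21) give $C_s=o(Q^\kappa/R)$. If $X>R^3$, then
$$C_s\le\lambda e^{-cX}\le X^{1/\delta}e^{CR^2-cX}=o(Q^\kappa/R).$$

This proves the uniform expansion. Maximizing $X^{t/\delta}e^{-X}$ at $X=t/\delta$ gives the last assertion. ∎
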